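\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\S}{\mathfrak{S}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\ind}{{\uparrow}}
\newcommand{\res}{{\downarrow}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Vertices and sources of hook Specht modules]{The vertices and sources of hook Specht modules in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30, Secondary 20C20, 20J06}
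\keywords{Specht module, vertex, source, symmetric group, Koszul complex}

\begin{abstract}
Let $p$ be an odd prime dividing $n$. We prove that every hook Specht module $S^{(n-r,1^r)}$ in characteristic $p$ has a Sylow $p$-subgroup of $\S_n$ as a vertex, as conjectured by Giannelli, Lim and Wildon, and we determine its source. We show that its composition factors also have Sylow vertices. Finally, we exhibit a Specht module with non-trivial source whose vertex is smaller than the defect group of its block.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $F$ is an algebraically closed field of characteristic $p$. Modules are finite-dimensional. If $M$ is an indecomposable module for a finite group $G$, a \emph{vertex} of $M$ is a minimal subgroup $Q$ such that $M$ is a summand of $U\ind^G$ for some indecomposable $FQ$-module $U$, and such a $U$ is a \emph{source} of $M$. Both are unique up to conjugacy \cite{Green}. In odd characteristic all Specht modules for the symmetric group $\S_n$ are indecomposable \cite[Corollary 13.18]{James}. Our first theorem proves Conjecture~10.2 of Giannelli, Lim and Wildon \cite{GLW}.

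\begin{theorem}\label{thm:vertex}
Let $n=kp$ with $k\ge1$, and let $0\le r\le n-1$. The vertices of $S^{(n-r,1^r)}$ are the Sylow $p$-subgroups of $\S_n$.
\end{theorem}

Our second theorem gives the sources. Let $C$ be the subgroup of $\S_p$ generated by $g=(1,2,\ldots,p)$, let $x=g-1$, and let $A=FC=F[x]/(x^p)$. Let $L$ be the exact complex
\begin{equation}\label{eq:L}
0\to F\xrightarrow{\,x^{p-1}\,}A\xrightarrow{\,x\,}A\xrightarrow{\,x^{p-1}\,}\cdots\xrightarrow{\,x^{p-1}\,}A\xrightarrow{\,x\,}A\longrightarrow F\to0
\end{equation}
with $L_0=L_p=F$ and $L_1=\cdots=L_{p-1}=A$, where $L_1\to L_0$ is the augmentation. The wreath product $C\wr\S_k\le\S_{kp}$ acts on the complex $L^{\otimes k}$, with the usual sign rule for permuting tensor factors. Define
\[ U_r=\ker\bigl((L^{\otimes k})_r\to(L^{\otimes k})_{r-1}\bigr). \]
Let $B=C^k$ be the base group and let $P$ be a Sylow $p$-subgroup of $C\wr\S_k$. Then $B\unlhd P$, and $P$ is a Sylow $p$-subgroup of $\S_{kp}$.

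\begin{theorem}\label{thm:source}
Let $n=kp$ with $k\ge1$, and let $0\le r\le n-1$.
\begin{enumerate}
\item[(i)] We have $S^{(n-r,1^r)}\res_{C\wr\S_k}\cong U_r\oplus U_r'$, where $U_r\res_B$ is indecomposable and $U_r'\res_B$ is a permutation module with no trivial summand.
\item[(ii)] The module $U_r\res_P$ is a source of $S^{(n-r,1^r)}$.
\item[(iii)] The dimension of $U_r$ is the coefficient of $t^r$ in $(1+t)^{k-1}f(t)^k$, where
\[ f(t)=1+(p-1)t+t^2+(p-1)t^3+\cdots+(p-1)t^{p-2}+t^{p-1}. \]
\end{enumerate}
\end{theorem}

The case $r=p$ solves \cite[Problem 10.3]{GLW}. It also follows that $S^{(n-r,1^r)}\res_P$ is itself a source exactly when $p=3$ or $r\in\{0,1,n-2,n-1\}$; see Corollary~\ref{cor:indec}.

When $p$ divides $n$, the modules $\bigwedge^rD^{(n-1,1)}$ for $0\le r\le n-2$ are simple, and they are precisely the composition factors of the hook Specht modules \cite{Peel}. Their vertices are as large as possible too.

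\begin{theorem}\label{thm:simple}
Let $n=kp$ with $k\ge1$, and let $0\le r\le n-2$. The vertices of $\bigwedge^rD^{(n-1,1)}$ are the Sylow $p$-subgroups of $\S_n$.
\end{theorem}

Problem 10.4 of \cite{GLW} asks whether a Specht module can have a non-trivial source when its vertex is a proper subgroup of a defect group. Our last theorem shows that this happens for every odd prime.

\begin{theorem}\label{thm:example}
The Specht module $S^{(p^2-1,p-1,1)}$ lies in a block with defect group $C\wr C$. It has an elementary abelian vertex of order $p^p$ and a source of dimension $p-1$.
\end{theorem}

\subsection*{Background}
If $p$ does not divide $n$, then $S^{(n-r,1^r)}$ has trivial source, and Wildon \cite[Theorem 2]{Wildon} showed that a Sylow $p$-subgroup of $\S_{n-r-1}\times\S_r$ is a vertex. Theorems~\ref{thm:vertex} and~\ref{thm:source} therefore complete the determination of the vertices and sources of hook Specht modules in odd characteristic.

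Suppose that $n=kp$. If $p$ does not divide the dimension $\binom{n-1}{r}$, then Theorem~\ref{thm:vertex} follows from Green's theorem that the index of a vertex in a Sylow subgroup divides the dimension. For every $r$, Lim's computation of generic Jordan types \cite{LimComplexity} implies that some vertex contains $B$; see \cite[Section 7]{GLW}. The strongest earlier result known to us is \cite[Theorem 1.2]{GLW}, which treats $r=p$ when $k\equiv1$ mod $p$ and $k\not\equiv1$ mod $p^2$. Its proof uses generic Jordan types and Brou\'e's Brauer construction \cite{Broue} at elementary abelian subgroups without fixed points. We apply the Brauer construction instead at a subgroup that fixes one orbit of $P$ pointwise. Over such a subgroup the Koszul complex of the natural module is contractible, and the whole Brauer quotient can be read off. Koszul complexes of this kind and their Brauer quotients also appear in the work of Balmer and Gallauer \cite{BG} on permutation modules.

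In characteristic $2$, Murphy and Peel \cite{MurphyPeel} found the vertices and sources for even $n$ by proving that the restriction to the base group is indecomposable. An example in \cite{GLW} shows that this fails for $S^{(8,1,1)}$ when $p=5$. Theorem~\ref{thm:source} shows that their strategy does extend to odd primes once a permutation summand has been removed.

The range $r\le p-1$ of Theorem~\ref{thm:simple} is due to M\"uller and Zimmermann \cite{MZ}, Danz \cite{Danz}, and Danz and Giannelli \cite{DG}. Our proof covers all $r$ and does not use these results. Like \cite{GLW}, it reduces to elementary abelian subgroups. In the case $n=2p$, the polynomial that decides the last step is the one found by Lim and Wang \cite{LimWang} (see also \cite{Wang}) to define the rank variety of $\bigwedge^{p-1}D^{(n-1,1)}$.

The proof of Theorem~\ref{thm:example} cuts an induced module by a block, as in Hemmer's work \cite{Hemmer} on simple Specht modules. General restrictions on Specht modules with abelian vertices were obtained by Lim \cite{LimAbelian}.

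\subsection*{Outline}
Section~\ref{sec:hook} sets up the Koszul complex and Section~\ref{sec:Brauer} computes the Brauer quotients that we need. Theorem~\ref{thm:vertex} is proved in Section~\ref{sec:vertex} and Theorem~\ref{thm:source} in Section~\ref{sec:source}. Section~\ref{sec:cohom} treats two special cases of Theorem~\ref{thm:simple} by cohomology, and Section~\ref{sec:simple} deduces the general case. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}. In Section~\ref{sec:problems} we discuss the sources of the simple modules, which we do not determine.

\section{Hook Specht modules and the Koszul complex}\label{sec:hook}

Let $\Omega$ be an ordered set of size $n\ge1$, and let $F\Omega$ be the permutation module with basis $\{e_a:a\in\Omega\}$. Write $K(\Omega)=\bigoplus_jK_j(\Omega)$ for its exterior algebra. For $I\subseteq\Omega$, let $e_I$ be the wedge product of the $e_a$ with $a\in I$, in increasing order. For $a\in\Omega$, let $\mu_a$ be left multiplication by $e_a$, and let $\partial_a$ be the antiderivation with $\partial_ae_a=1$ and $\partial_ae_b=0$ for $b\ne a$. Put
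\[ \delta=\sum_a\partial_a,\qquad\epsilon=\sum_a\mu_a. \]
These two operators commute with $\S_\Omega$ and have square zero. Moreover
\begin{equation}\label{eq:rel}
\delta\mu_a+\mu_a\delta=1,\quad\epsilon\partial_a+\partial_a\epsilon=1,\quad\delta\partial_a+\partial_a\delta=0,\quad\delta\epsilon+\epsilon\delta=n.
\end{equation}
So both $\delta$ and $\epsilon$ make $K(\Omega)$ an exact complex. Unless we say otherwise, the differential is $\delta$. Let $Z_j(\Omega)$ and $Y_j(\Omega)$ be the kernels of $\delta$ and $\epsilon$ on $K_j(\Omega)$. Their dimensions are $\binom{n-1}{j}$ and $\binom{n-1}{j-1}$. We omit $\Omega$ when it is clear. By \cite[Propositions 5.1 and 5.2]{GLW}, which go back to Peel and Hamernik,
\[ Z_r=\delta K_{r+1}=\textstyle\bigwedge^rS^{(n-1,1)}\cong S^{(n-r,1^r)}\qquad(0\le r\le n-1). \]

Now suppose that $p$ divides $n$. Then $s=\sum_ae_a$ lies in $Z_1$, and $D^{(n-1,1)}=Z_1/Fs$. Define
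\[ D_r(\Omega)=\epsilon\delta K_{r+1}=s\wedge\textstyle\bigwedge^rZ_1\cong\bigwedge^rD^{(n-1,1)}. \]

\begin{lemma}\label{lemma:four}
If $p$ divides $n$ and $1\le j\le n-1$, there is an exact sequence
\[ 0\to D_{j-1}\to Z_j\oplus Y_j\to K_j\xrightarrow{\ \epsilon\delta\ }D_{j-1}\to0, \]
in which the middle map is the sum of the inclusions.
\end{lemma}

\begin{proof}
The kernel of multiplication by $s$ on $\bigwedge^jZ_1$ is $s\wedge\bigwedge^{j-1}Z_1$, so $Z_j\cap Y_j=D_{j-1}$. Since $\epsilon\delta=-\delta\epsilon$, the last map kills $Z_j+Y_j$. Exactness at $K_j$ follows because $\dim Z_j+\dim Y_j=\dim K_j$.
\end{proof}

\section{The Brauer construction and full modules}\label{sec:Brauer}

Let $H$ be a $p$-group. We call an $FH$-module \emph{full} if it has an indecomposable summand with vertex $H$. By Green's indecomposability theorem \cite{Green}, a module fails to be full if and only if it is a direct sum of modules induced from maximal subgroups of $H$. In particular, a module of dimension coprime to $p$ is full.

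We use two standard consequences of Mackey's formula. Let $M$ be an indecomposable $FG$-module and let $H\le G$. If $M\res_H$ is full, then $H$ is contained in a vertex of $M$. If $H$ is a vertex of $M$, then every indecomposable summand of $M\res_H$ with vertex $H$ is a source of $M$.

For $R\unlhd H$ and an $FH$-module $M$, the \emph{Brauer quotient} is the $F[H/R]$-module
\[ \Br_R(M)=M^R\Big/\sum_{Q<R}\Tr_Q^RM^Q. \]
The functor $\Br_R$ is additive. It vanishes on $M$ if $M\res_R$ is induced from a proper subgroup of $R$.

\begin{lemma}\label{lemma:full}
If the $F[H/R]$-module $\Br_R(M)$ is full, then $M$ is full.
\end{lemma}

\begin{proof}
It suffices to show that $\Br_R(N\ind^H)$ is not full when $N$ is a module for a maximal subgroup $Q$ of $H$. If $R\not\le Q$, then $H=QR$. So $N\ind^H\res_R$ is induced from $Q\cap R$, and the Brauer quotient is zero. If $R\le Q$, then $R$ preserves each summand of $N\ind^H=\bigoplus_{hQ}h\otimes N$. Hence $\Br_R(N\ind^H)$ is induced from the $F[Q/R]$-module $\Br_R(N)$.
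\end{proof}

\begin{proposition}\label{prop:Brauer}
Let $\Omega=\Gamma\sqcup\Delta$ with $\Gamma\ne\varnothing$. Let $H=H_0\times R$, where $H_0\le\S_\Gamma$ and $R\le\S_\Delta$ are $p$-groups and $R$ has no fixed point on $\Delta$. Then, as $FH_0$-modules,
\[ \Br_R\bigl(Z_r(\Omega)\bigr)\cong\bigoplus_IZ_{r-|I|}(\Gamma), \]
where $I$ runs over the $R$-invariant subsets of $\Delta$. If $p$ divides $|\Gamma|$, then also
\[ \Br_R\bigl(D_r(\Omega)\bigr)\cong\bigoplus_ID_{r-|I|}(\Gamma). \]
\end{proposition}

\begin{proof}
We have $K(\Omega)=\bigoplus_{I\subseteq\Delta}K(\Gamma)\wedge e_I$. If $I$ is $R$-invariant, then $R$ fixes $e_I$, because $R$ has odd order. The remaining summands form modules induced from proper subgroups of $R$. Therefore
\[ \Br_R\bigl(K(\Omega)\bigr)=\bigoplus_{I\text{ invariant}}K(\Gamma)\wedge e_I. \]
Adding or removing one point of $\Delta$ never takes an invariant set to an invariant set. So $\delta$ and $\epsilon$ act on each summand of this Brauer quotient as the corresponding operators of $K(\Gamma)$.

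It remains to check that $\Br_R$ commutes with taking the image of $\theta$, for $\theta=\delta$ and for $\theta=\epsilon\delta$. This is so if there is an $FR$-homomorphism $\eta$ with $\theta\eta\theta=\theta$. Indeed, the surjection onto the image of $\theta$ and the inclusion of that image then both split over $R$.

Choose $a\in\Gamma$. The operators $\mu_a$ and $\partial_a$ commute with $R$, and \eqref{eq:rel} gives $\delta\mu_a\delta=\delta$. If $p$ divides $|\Gamma|$, then it divides $|\Omega|$, so $\delta\partial_a\epsilon\delta=0$ and
\[ (\epsilon\delta)(\mu_a\partial_a)(\epsilon\delta)=\epsilon(1-\mu_a\delta)\partial_a\epsilon\delta=\epsilon\partial_a\epsilon\delta=\epsilon\delta.\qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{thm:vertex}}\label{sec:vertex}

We prove a more general statement, which we shall also need for the subgroup $B$.

\begin{proposition}\label{prop:Zfull}
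Let $\Omega=\Omega_1\sqcup\cdots\sqcup\Omega_t$ have size $n$, with each $|\Omega_i|>1$. Let $H=H_1\times\cdots\times H_t$, where $H_i$ is a transitive $p$-subgroup of $\S_{\Omega_i}$. Then $Z_r(\Omega)\res_H$ is full for $0\le r\le n-1$.
\end{proposition}

\begin{proof}
Number the orbits so that $q=|\Omega_1|$ is the largest size. For $1\le i\le t$, let $I_i=\Omega_2\cup\cdots\cup\Omega_i$, so that $I_1=\varnothing$ and $|I_t|=n-q$. Take the largest $i$ with $|I_i|\le r$, and put $j=r-|I_i|$. Since no orbit is larger than $q$ and $r\le n-1$, we have $0\le j\le q-1$.

Apply Proposition~\ref{prop:Brauer} with $\Gamma=\Omega_1$ and $R=H_2\times\cdots\times H_t$. It shows that $Z_j(\Omega_1)$ is a summand of $\Br_R(Z_r(\Omega))$. As $q$ is a power of $p$, the dimension $\binom{q-1}{j}$ of this summand is congruent to $(-1)^j$ mod $p$. So it is a full $FH_1$-module, and Lemma~\ref{lemma:full} applies.
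\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
A Sylow $p$-subgroup of $\S_n$ is the direct product of the groups it induces on its orbits. Since $p$ divides $n$, it has no fixed point. By Proposition~\ref{prop:Zfull} it is contained in a vertex of $Z_r\cong S^{(n-r,1^r)}$, and so it is a vertex.
\end{proof}

\section{Proof of Theorem~\ref{thm:source}}\label{sec:source}

Write $[k]=\{1,\ldots,k\}$, and let $\Omega=[kp]$. Identify $\Omega$ with $k$ consecutive copies of $[p]$. The wedge product then gives an isomorphism $K([p])^{\otimes k}\cong K(\Omega)$ of complexes of $F[C\wr\S_k]$-modules. We first split $L^{\otimes k}$ off this complex. We then use a grading to show that its modules of cycles are indecomposable.

\subsection*{Step 1: Splitting the complex}

\begin{lemma}\label{lemma:split}
As a complex of $A$-modules, $K([p])\cong L\oplus T$, where $T$ is a direct sum of two-term complexes $A\xrightarrow{\,1\,}A$.
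\end{lemma}

\begin{proof}
The complex $X=K([p])$ is exact, $X_0$ and $X_p$ are trivial, and $X_j$ is free for $0<j<p$. Suppose that the cycles in degree $j$ have a summand isomorphic to $A$. Since $A$ is projective, its inclusion lifts to $X_{j+1}$. Since $A$ is injective, it is a retract of $X_j$. So a complex $A\xrightarrow{1}A$ in degrees $j+1$ and $j$ splits off, and the complement has the same three properties.

Repeat this until no module of cycles has a free summand. For $0<j<p$, the remaining term in degree $j$ is then a projective cover of the cycles in degree $j-1$. Hence the remaining complex is the minimal projective resolution of $F$ up to degree $p-1$, followed by the inclusion of the last kernel. This is $L$.
\end{proof}

It follows that $K(\Omega)\cong L^{\otimes k}\oplus K'$, where $K'$ is the sum of the products having at least one factor $T$. Both summands are stable under $C\wr\S_k$. Taking cycles in degree $r$ gives
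\begin{equation}\label{eq:split}
S^{(n-r,1^r)}\res_{C\wr\S_k}\cong U_r\oplus U_r'.
\end{equation}

Over $B$, and up to reordering the factors, $K'$ is a direct sum of complexes $(A\xrightarrow{1}A)\otimes X$, where $X$ is a complex of permutation modules for the other $k-1$ factors of $B$. If the two copies of $A$ are in degrees $j+1$ and $j$, the differential maps $A\otimes X_{r-j}$, taken with the upper copy of $A$, isomorphically onto the cycles in degree $r$. Thus $U_r'\res_B$ is a direct sum of permutation modules induced from maximal subgroups of $B$. In particular it is not full, and it has no trivial summand.

\subsection*{Step 2: Weights}
Let $m=p(p-1)/2$. We grade $L$ by \emph{weights}. Give $x$ weight $1$, give the generator $1$ of $L_0$ weight $0$, and give the generators $1$ of $L_{2i+1}$ and $L_{2i+2}$ the weights $ip$ and $ip+1$, respectively. The differential in \eqref{eq:L} preserves weights. For $0\le w\le m$, put
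\[ h(w)=\lfloor w/p\rfloor+\lceil w/p\rceil. \]
The function $h$ rises from $h(0)=0$ to $h(m)=p-1$ in steps of $0$ or $1$, and $h(m-1)=p-2$. Exactly two monomials of $L$ have weight $w$, namely one $a_w\in L_{h(w)}$ and one $b_w\in L_{h(w)+1}$, and the differential sends $b_w$ to $a_w$. For $w<m$ we have
\begin{equation}\label{eq:x}
\begin{aligned}
xa_w&=a_{w+1},&xb_w&=b_{w+1}&&\text{if }h(w+1)=h(w),\\
xa_w&=0,&xb_w&=a_{w+1}&&\text{if }h(w+1)=h(w)+1.
\end{aligned}
\end{equation}

Hence $L^{\otimes k}$ is a complex of $\Z^k$-graded modules over
\[ FB=F[x_1,\ldots,x_k]/(x_1^p,\ldots,x_k^p). \]
Fix a weight $\w=(w_1,\ldots,w_k)\in\{0,\ldots,m\}^k$, and put $h(\w)=\sum_ih(w_i)$ and $\nu_i=\sum_{l<i}h(w_l)$. For $J\subseteq[k]$, let $c_J$ be the tensor whose $i$th factor is $b_{w_i}$ if $i\in J$ and $a_{w_i}$ otherwise. The $c_J$ form a basis of the $\w$-weight space. The differential sends $c_J$ to
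\[ \sum_{i\in J}(-1)^{\nu_i+|\{l\in J\,:\,l<i\}|}\,c_{J\setminus\{i\}}. \]
So the map $e_J\mapsto(-1)^{\sum_{l\in J}\nu_l}c_J$ identifies this weight space with $K([k])$, with degrees raised by $h(\w)$. The $\w$-weight space of $U_r$ is therefore
\[ U_{r,\w}=Z_{r-h(\w)}([k]). \]
It is non-zero if and only if $\w$ belongs to
\[ \Sigma=\bigl\{\w\in\{0,\ldots,m\}^k:r-k+1\le h(\w)\le r\bigr\}. \]

By \eqref{eq:x}, under these identifications the map $x_i$ from weight $\w$ to the next weight in direction $i$ is
\begin{equation}\label{eq:xi}
x_i=\begin{cases}
1&\text{if }h(w_i+1)=h(w_i),\\
(-1)^{\nu_i+j-1}\partial_i\ \text{ on }K_j([k])&\text{if }h(w_i+1)=h(w_i)+1.
\end{cases}
\end{equation}
For the sign in the second case, note that $\nu_l$ increases by $1$ for each $l>i$. So $e_J$, for $i\in J$, is sent to $(-1)^{\nu_i+|\{l\in J:l>i\}|}e_{J\setminus\{i\}}$.

\subsection*{Step 3: Indecomposability}

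\begin{lemma}\label{lemma:scalar}
Let $k\ge2$ and $0\le j\le k-1$. A linear endomorphism of $Z_j([k])$ that preserves $Z_j([k]\setminus\{i\})$ for every $i$ is a scalar.
\end{lemma}

\begin{proof}
The case $j=k-1$ is clear, since the space is then a line. Let $j\le k-2$. Taking intersections shows that the endomorphism preserves $Z_j(J)$ for every non-empty $J\subseteq[k]$. If $|J|=j+1$, this is the line spanned by $\delta e_J$, so $\delta e_J$ is an eigenvector. These vectors span $Z_j([k])$.

If $|I|=j+2$, the $j+2$ vectors $\delta e_{I\setminus\{i\}}$ span the $(j+1)$-dimensional space $Z_j(I)$. Up to a scalar, the only linear relation between them is $\delta\delta e_I=0$, and all its coefficients are $\pm1$. So these vectors have the same eigenvalue. Any two $(j+1)$-subsets of $[k]$ are joined by a sequence of exchanges of one element, so all the eigenvalues agree.
\end{proof}

\begin{proposition}\label{prop:indec}
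The $FB$-module $U_r$ is indecomposable for $0\le r\le kp-1$.
\end{proposition}

\begin{proof}
If $k=1$, then $U_r$ is a non-zero submodule of $F$ or $A$, and so is uniserial. Let $k\ge2$. We first show that every weight-preserving $FB$-endomorphism $\phi$ of $U_r$ is a scalar.

The kernel of $\partial_i$ on $Z_j([k])$ is $Z_j([k]\setminus\{i\})$. This subspace is also the image of $\partial_i$ on $Z_{j+1}([k])$. Indeed, $\partial_i$ takes cycles to cycles, and if $v\in Z_j([k]\setminus\{i\})$ and $l\ne i$, then $(e_i-e_l)\wedge v$ is a cycle that $\partial_i$ sends to $v$.

Let $\w\in\Sigma$ and $j=r-h(\w)$. If $w_i<m$, then by \eqref{eq:xi} some power of $x_i$ acts on $U_{r,\w}$ as $\pm\partial_i$, and $\phi$ preserves its kernel. If $w_i=m$, then $x_i$ maps the preceding weight space into $U_{r,\w}$ by $\pm\partial_i$, and $\phi$ preserves its image. In both cases $\phi$ preserves $Z_j([k]\setminus\{i\})$. By Lemma~\ref{lemma:scalar}, $\phi$ acts on $U_{r,\w}$ as a scalar $\lambda_\w$.

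Suppose that $\w,\w'\in\Sigma$ differ by $1$ in coordinate $i$ and agree elsewhere. The map $x_i$ between their weight spaces is either the identity or $\pm\partial_i:Z_j([k])\to Z_{j-1}([k])$ with $1\le j\le k-1$. It is non-zero in both cases, so $\lambda_\w=\lambda_{\w'}$.

Such unit steps connect $\Sigma$. To see this, let $\w\ne\w'$ be any two points of $\Sigma$. If they are comparable in the coordinatewise order, any step from $\w$ towards $\w'$ stays in $\Sigma$, because $h$ is monotone. Otherwise there is both an upward and a downward step from $\w$ towards $\w'$. Each changes $h(\w)$ by at most $1$, and the interval $[r-k+1,r]$ contains at least two integers, so one of these steps stays in $\Sigma$. Hence $\phi$ is a scalar.

We finish with the usual argument for graded modules (compare \cite{GordonGreen}). The algebra $\mathcal E=\End_{FB}(U_r)$ is $\Z^k$-graded and finite-dimensional, and $\mathcal E_0=F$. A homogeneous element of non-zero degree is nilpotent, so its product with an element of the opposite degree is a non-invertible scalar, that is, zero. Thus $\bigoplus_{\mathbf d\ne0}\mathcal E_{\mathbf d}$ is an ideal of codimension~$1$. An ideal spanned by nilpotent elements lies in the radical, since a matrix algebra is not spanned by matrices of trace zero. So $\mathcal E$ is local.
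\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:source}]
Part (i) follows from Step~1 and Proposition~\ref{prop:indec}.

By Proposition~\ref{prop:Zfull}, the module $S^{(n-r,1^r)}\res_B$ is full. Since $U_r'\res_B$ is not full, $U_r\res_B$ has vertex $B$. Suppose that the indecomposable module $U_r\res_P$ is induced from a maximal subgroup $Q$ of $P$. If $B\le Q$, then $U_r\res_B$ is a direct sum of $p$ non-zero modules. If $B\not\le Q$, then $U_r\res_B$ is induced from $B\cap Q$. Both are impossible, so $U_r\res_P$ has vertex $P$. By \eqref{eq:split} and Theorem~\ref{thm:vertex} it is a source, which proves (ii).

Finally, $\sum_j(\dim L_j)t^j=(1+t)f(t)$. Exactness gives $\dim(L^{\otimes k})_r=\dim U_r+\dim U_{r-1}$, and (iii) follows.
\end{proof}

\begin{corollary}\label{cor:indec}
Let $n=kp$. Then $S^{(n-r,1^r)}\res_P$ is indecomposable if and only if $p=3$ or $r\in\{0,1,n-2,n-1\}$. The same holds with $B$ in place of $P$.
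\end{corollary}

\begin{proof}
Either restriction is indecomposable if and only if $U_r'=0$. By Theorem~\ref{thm:source}(iii), $\dim U_r'$ is the coefficient of $t^r$ in
\[ (1+t)^{k-1}\bigl((1+t)^{p-1}-f(t)\bigr)\sum_{i=0}^{k-1}(1+t)^{i(p-1)}f(t)^{k-1-i}. \]
The middle factor is zero if $p=3$. If $p\ge5$, it has positive coefficients in degrees $2,\ldots,p-3$ and no other terms. The product of the other two factors has positive coefficients exactly in degrees $0,\ldots,(k-1)p$.
\end{proof}

For example, if $p=5$, the source of the $36$-dimensional module $S^{(8,1,1)}$ has dimension $26$.

\section{Localized cohomology}\label{sec:cohom}

Let $E$ be an elementary abelian $p$-group. The quotient of $H^*(E,F)$ by its nilradical is the polynomial ring on the Bocksteins of a basis of $\Hom(E,\F_p)$. Let $\sigma$ be the product of the Bocksteins of all non-zero elements of $\Hom(E,\F_p)$. In the polynomial ring, $\sigma$ is the product of all non-zero linear forms with coefficients in $\F_p$. Put
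\[ \HH(M)=H^*(E,M)[\sigma^{-1}],\qquad\HH=\HH(F)\ne0. \]
Short exact sequences give long exact sequences for $\HH(-)$. Since $\sigma$ restricts to zero on every proper subgroup, Shapiro's lemma shows that $\HH(M)=0$ whenever $M$ is not full. Applying this to Lemma~\ref{lemma:four} gives the following test.

\begin{lemma}\label{lemma:test}
Let $E\le\S_\Omega$, where $p$ divides $|\Omega|$, and let $1\le j\le|\Omega|-1$. If $D_{j-1}\res_E$ is not full, then $\HH(Z_j)\oplus\HH(Y_j)\to\HH(K_j)$ is an isomorphism.\qed
\end{lemma}

\begin{proposition}\label{prop:two}
Let $E_0$ be elementary abelian of order $q=p^d>1$.
\begin{enumerate}
\item[(i)] If $E=E_0$ acts regularly on $\Omega$, then $D_r(\Omega)\res_E$ is full for $0\le r\le q-2$.
\item[(ii)] If $E=E_0\times E_0$ acts on $\Omega=\Omega_1\sqcup\Omega_2$, with the $i$th factor regular on $\Omega_i$ and trivial on the other part, then $D_{q-1}(\Omega)\res_E$ is full.
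\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $E$ has no invariant $j$-subset for $0<j<q$, so $\HH(K_j)=0$ for these $j$. The sequences $0\to Z_j\to K_j\to Z_{j-1}\to0$ therefore give connecting isomorphisms
\begin{equation}\label{eq:conn}
\HH=\HH(Z_0)\cong\HH(Z_1)\cong\cdots\cong\HH(Z_{q-1}).
\end{equation}
Thus $\HH(Z_j)\ne0=\HH(K_j)$ for $0<j<q$, and (i) follows from Lemma~\ref{lemma:test}.

Before turning to (ii), we record a class arising in case (i). There $Z_{q-1}$ is the trivial module spanned by $\delta e_\Omega$. So the composite of the connecting maps sends $1$ to $c\cdot\delta e_\Omega$ for some $c\in H^{q-1}(E_0,F)$. By \eqref{eq:conn}, $c$ is a unit in $\HH$. Its image $\bar c(y)\in F[y_1,\ldots,y_d]$ is therefore a non-zero homogeneous polynomial of positive degree. Identify $\Omega$ with $E_0$. An automorphism of $E_0$ permutes $\Omega$, and so induces a compatible automorphism of $K(\Omega)$ which is $1$ on $K_0$ and $\pm1$ on $K_q$. It therefore sends $c$ to $\pm c$. Hence
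\begin{equation}\label{eq:inv}
\bar c(gy)^2=\bar c(y)^2\qquad\text{for all }g\in\mathrm{GL}_d(\F_p).
\end{equation}

Now consider case (ii). Let $c_1$ and $c_2$ be the inflations of $c$ along the two projections $E\to E_0$; they are units in $\HH$. Put $\omega_i=e_{\Omega_i}$. The only invariant $q$-subsets are $\Omega_1$ and $\Omega_2$, so $\HH(K_q)=\HH\omega_1\oplus\HH\omega_2$. By \eqref{eq:conn}, $\HH(Z_{q-1})$ is freely generated by the image $\gamma$ of $1$. Naturality of the connecting maps for the subcomplex $K(\Omega_i)\subseteq K(\Omega)$ gives $\gamma=c_i\cdot\delta\omega_i$. So $\HH(K_q)\to\HH(Z_{q-1})$ sends $\omega_i$ to $c_i^{-1}\gamma$. By exactness, the image of $\HH(Z_q)$ in $\HH(K_q)$ is generated by
\[ c_1\omega_1-c_2\omega_2. \]

To find the image of $\HH(Y_q)$ we use the Hodge star. Let $\langle\ ,\ \rangle$ be the bilinear form for which the $e_I$ are orthonormal, and define $*:K_q\to K_q$ by $u\wedge*v=\langle u,v\rangle\,\omega_1\wedge\omega_2$. This is an $FE$-automorphism. Since $q$ is odd, $*\omega_1=\omega_2$ and $*\omega_2=-\omega_1$. For $v\in Z_q$ and $u\in K_{q-1}$ we have $\langle\epsilon u,v\rangle=\langle u,\delta v\rangle=0$, so $s\wedge u\wedge*v=0$. As $u$ is arbitrary, $s\wedge*v=0$. Thus $*Z_q\subseteq Y_q$, and equality holds by dimension. The image of $\HH(Y_q)$ is therefore generated by
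\[ c_2\omega_1+c_1\omega_2. \]

Suppose that $D_{q-1}\res_E$ is not full. By Lemma~\ref{lemma:test}, these two elements generate $\HH\omega_1\oplus\HH\omega_2$. Working modulo nilpotent elements and taking the determinant, we see that
\[ \bar c(y)^2+\bar c(z)^2 \]
is a unit in $F[y_1,\ldots,y_d,z_1,\ldots,z_d][\sigma^{-1}]$. Being homogeneous of positive degree, it is divisible by a non-zero linear form $\ell(y)+\ell'(z)$ with coefficients in $\F_p$. If $\ell'=0$, putting $y=0$ gives $\bar c(z)^2=0$, which is false. The case $\ell=0$ is symmetric. If both are non-zero, choose $g\in\mathrm{GL}_d(\F_p)$ with $\ell'(gy)=-\ell(y)$ and put $z=gy$. By \eqref{eq:inv} we get $2\bar c(y)^2=0$, which is again false. This proves (ii).
\end{proof}

\section{Proof of Theorem~\ref{thm:simple}}\label{sec:simple}

We use two published facts. First, when $p$ divides $n$, every elementary abelian $p$-subgroup of $\S_n$ lies in a group $E=E_1\times\cdots\times E_t$, where $[n]=\Omega_1\sqcup\cdots\sqcup\Omega_t$ and $E_i\le\S_{\Omega_i}$ is a non-trivial regular elementary abelian $p$-group; see \cite[Proposition 2.1]{GLW}. Second, by \cite[Theorem 1.1]{GLW}, a $p$-subgroup of $\S_n$ that contains a conjugate of each elementary abelian $p$-subgroup is a Sylow subgroup. Theorem~\ref{thm:simple} is therefore a consequence of the next proposition.

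\begin{proposition}\label{prop:Dfull}
For $E$ as above and $0\le r\le n-2$, the module $D_r([n])\res_E$ is full.
\end{proposition}

\begin{proof}
Define $q=|\Omega_1|$, the set $I_i$ and $j=r-|I_i|$ as in the proof of Proposition~\ref{prop:Zfull}, so that $0\le j\le q-1$.

If $j\le q-2$, let $\Gamma=\Omega_1$. If $j=q-1$, then $i<t$, because $r\le n-2$, and the maximality of $i$ forces $|\Omega_{i+1}|=q$. In this case let $\Gamma=\Omega_1\cup\Omega_{i+1}$.

In both cases let $R$ be the product of the factors $E_l$ for which $\Omega_l\not\subseteq\Gamma$. The set $I_i$ is $R$-invariant and disjoint from $\Gamma$. So by Proposition~\ref{prop:Brauer}, $D_j(\Gamma)$ is a summand of $\Br_R(D_r([n]))$. This summand is a full $F[E/R]$-module by Proposition~\ref{prop:two}. Now apply Lemma~\ref{lemma:full}.
\end{proof}

\section{Proof of Theorem~\ref{thm:example}}\label{sec:example}

Let $\lambda=(p^2-1,p-1,1)$, $\mu=(p-1,p-1,1)$ and $n=|\lambda|=p^2+p-1$. The hook lengths of $\lambda$ divisible by $p$ are $p,2p,\ldots,(p-1)p$ in the first row and $p$ at the node $(2,1)$. Thus $\lambda$ has $p$-weight $p$, and its block has defect group $C\wr C$ \cite[6.2.45]{JK}. This group has order $p^{p+1}$ and is a Sylow subgroup of $\S_n$. By the hook formula, $p^2$ does not divide $\dim S^\lambda$. So by Green's theorem a vertex of $S^\lambda$ has order at least $p^p$.

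Consider
\[ M=(S^\mu\boxtimes F)\ind_{\S_{2p-1}\times\S_{p^2-p}}^{\S_n}. \]
By \cite{JamesPeel}, $M$ has a Specht filtration with factors given by Pieri's rule. These factors are labelled, once each, by the partitions
\[ \nu=(p^2-1-a-b,\ p-1,\ 1+a,\ b),\qquad0\le a\le p-2,\quad0\le b\le1. \]
The node $(i,j)$ has residue $j-i$ mod $p$. The last node in the first row of $\lambda$ has residue $-2$, whereas none of $(3,2),\ldots,(3,p-1)$ and $(4,1)$ does. So every $\nu\ne\lambda$ in this list has fewer nodes of residue $-2$ than $\lambda$, and lies in a different block \cite[2.7.41 and 6.1.21]{JK}. Hence $S^\lambda$ is a summand of $M$.

Next we find the source of $S^\mu$. The partition $\mu$ has a unique hook of length $p$. Its leg length is $1$ and its removal leaves $(p-1)$. By the Murnaghan--Nakayama rule, $\chi^\mu$ takes the value $-1$ on a $p$-cycle. The indecomposable $\Z_pC$-lattices are the trivial lattice, the augmentation ideal and the regular lattice \cite[\S34]{CR}, and their characters take the values $1$, $-1$ and $0$ on a generator. So the augmentation ideal is a summand of the restriction to $C$ of the Specht lattice. Reducing mod $p$, the indecomposable module $xA$ of dimension $p-1$ is a summand of $S^\mu\res_C$. This summand has vertex $C$, which is a Sylow subgroup of $\S_{2p-1}$. So it is a source of $S^\mu$.

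A Sylow subgroup of $\S_{2p-1}\times\S_{p^2-p}$ is $Q=C\times C^{p-1}$, and we have shown that $S^\lambda$ is a summand of $(xA\boxtimes F)\ind_Q^{\S_n}$. Since $|Q|=p^p$, the lower bound above shows that $Q$ is a vertex of $S^\lambda$. The indecomposable module $xA\boxtimes F$ is then a source.\qed

\medskip
For $p=3$ this is the module $S^{(8,2,1)}$ for $\S_{11}$, of dimension $231$.

\section{Open problems}\label{sec:problems}

\subsection*{Sources of the simple modules}
Theorem~\ref{thm:simple} gives the vertices of the modules $D_r$, but not their sources. A conjecture of M\"uller and Zimmermann \cite[Conjecture 1.6(b)]{MZ}, in the form recorded in \cite[Section 1]{DG}, predicts that $D_r\res_P$ is indecomposable when $2\le r\le p-1$. A variant of Step~1 of Section~\ref{sec:source} shows that this fails for all $p\ge7$.

\begin{proposition}
If $p\ge7$, $n=kp$ and $2\le r\le n-p+2$, then $D_r([n])\res_P$ is decomposable.
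\end{proposition}

\begin{proof}
We first work in $K([p])$. By Lemma~\ref{lemma:split}, $Z_2$ is the direct sum of $F$ and a free $A$-module of rank $(p-3)/2\ge2$. So $x^{p-1}Z_2$ is a space of $C$-fixed points of dimension at least $2$. The surjection $\epsilon:Z_2\to D_2$ has kernel $D_1$, which is uniserial. Hence $x^{p-1}D_2\ne0$, and there is $v\in K_3$ with $x^{p-1}\epsilon\delta v\ne0$.

The graded algebra $A\otimes\bigwedge(\delta,\epsilon)$ acts on $K([p])$. It is local and self-injective, with socle spanned by $x^{p-1}\epsilon\delta$. So $v$ generates a free submodule $X$, and $K([p])=X\oplus X'$ for some graded submodule $X'$.

Write $K([n])=(X')^{\otimes k}\oplus K''$, where $K''$ is the sum of the products having a factor $X$. Both summands are stable under $P$, $\delta$ and $\epsilon$. Thus $N=\epsilon\delta K''_{r+1}$ is a summand of $D_r\res_P$. If $0\ne u\in K_{r-2}([n]\setminus[p])$, then $\epsilon\delta(v\wedge u)\ne0$, because $v$, $\delta v$, $\epsilon v$ and $\epsilon\delta v$ are linearly independent in $X$. So $N\ne0$.

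Since $X\cong A\otimes\bigwedge(\delta,\epsilon)$, the module $N\res_B$ is a direct sum of outer tensor products having $A$ as a factor, and so it is not full. But $D_r\res_B$ is full by Proposition~\ref{prop:Dfull}. So $N$ is a proper summand.
\end{proof}

\begin{problem}
For $p$ dividing $n$, describe the sources of $\bigwedge^rD^{(n-1,1)}$.
\end{problem}

The argument of Section~\ref{sec:source} does not apply directly, because it relies on a $\Z^k$-grading that is compatible with $\delta$ but takes no account of $\epsilon$.

\subsection*{Abelian vertices}
Lim \cite{LimAbelian} showed that in odd characteristic an abelian vertex of a Specht module is elementary abelian, of rank equal to the weight of the block. Theorem~\ref{thm:example} suggests the following question.

\begin{problem}
Which modules occur as sources of Specht modules with abelian vertices? Is each of them an outer tensor product of copies of $F$ and $xA$?
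\end{problem}

\end{document}
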